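\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\card}{Card}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
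\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{cor}[deff]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Differences and Pointwise Multipliers]{Differences of Arbitrary Order and Pointwise Multipliers on Filtered Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Besov and Triebel--Lizorkin spaces on a filtered Lie group by differences of any order, in the optimal range of smoothness, and we describe their pointwise multipliers for every smoothness $\alpha\neq0$. For Besov spaces with $p\neq q$ and small smoothness the description appears to be new even on $\R^n$, and we show that the classical capacitary criterion fails for these spaces.
\end{abstract}

\maketitle

\section{Introduction}

Among the first things one asks of a scale of smoothness spaces are a description of its norms by finite differences and a description of its pointwise multipliers. For the Besov and Triebel--Lizorkin spaces $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$ on $\R^n$, the former is classical (cf., e.g.,~\cite{Nik,Tri}), whereas the latter is known only in part. When $\alpha>n/p$, the multipliers were determined in a series of works going from Strichartz~\cite{Str} to Nguyen and Sickel~\cite{NS}. For smaller $\alpha$, potential theory comes into play. Maz'ya and Shaposhnikova~\cite{MS} treated $B^{p,p}_\alpha$ and $F^{p,2}_\alpha$ by means of capacities, and Sickel~\cite{Sic} treated $F^{p,q}_\alpha$; see also Netrusov~\cite{Net}. The endpoint spaces $B^{1,\infty}_\alpha$ and $B^{\infty,1}_\alpha$ were dealt with by Li, Sickel, Yang, and Yuan~\cite{LSYY}. We know of no earlier description of the multipliers of $B^{p,q}_\alpha(\R^n)$ for $1<p<\infty$, $q\neq p$, and $0<\alpha<n/p$.

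Both questions make sense on Lie groups. Building on the weighted subcoercive operators of ter Elst and Robinson~\cite{ER}, Bruno, Calzi, and Peloso~\cite{BCP} defined the spaces $B^{p,q}_\alpha$ (for $p,q\in[1,\infty]$) and $F^{p,q}_\alpha$ (for $p\in(1,\infty)$, $q\in[1,\infty]$) on every connected Lie group $G$ with a filtered Lie algebra. This setting includes $\R^n$, graded groups, and groups with a left-invariant sub-Riemannian structure. Let $Q$ be the local homogeneous dimension of $G$, and let $\dd_0$ be the smallest degree of the filtration. Extending the sub-Riemannian results of Bruno, Peloso, and Vallarino~\cite{BPV2,BPV3}, Calzi~\cite{C} obtained:
\begin{itemize}
\item a characterization of $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$ by first order differences for $0<\alpha<\dd_0$, and of $B^{p,q}_\alpha$ by second order differences for $0<\alpha<2\dd_0$;
\item one of the two inequalities needed for differences of higher order;
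\item a description of the pointwise multipliers of $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$ for $\alpha>Q/p$, and of $B^{p,1}_{Q/p}$ for $p<\infty$.
\end{itemize}
The other inequality for higher order differences is left open in~\cite[Section 7]{C}. The problem is also raised in~\cite[Section 5]{BPV3}, and the subsequent paper~\cite{C5} does not extend the results on differences.

In this paper we shall remove the restrictions on the order of the differences and on the size of $\alpha$. For all $p,q$ as above, we shall:
\begin{itemize}
\item prove that differences of order $h$ characterize $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$, $\alpha>0$, if and only if $\alpha<h\dd_0$ (Theorem~\ref{teo:diff});
\item describe the multipliers of $F^{p,q}_\alpha$, for every $\alpha\neq0$, by a testing condition on balls (Theorem~\ref{teo:F} and Corollary~\ref{cor:neg});
\item describe the multipliers of $B^{p,q}_\alpha$, for every $\alpha\neq 0$, by the same condition with two auxiliary numerical sequences (Theorem~\ref{teo:B} and Corollary~\ref{cor:neg});
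\item prove that, for $0<\alpha<Q/p$, the capacitary criterion describes the multipliers of $B^{p,q}_\alpha$ if and only if $p=q$ (Theorem~\ref{teo:cap}).
\end{itemize}

The main new tool is a local reproducing formula which recovers a function from its differences of order $h$. It takes the place of the Fourier-analytic inversion used on $\R^n$, and it requires neither vanishing moments nor automorphic dilations. With its help we reduce the multiplier problem to a trace inequality for a positive operator. We then adapt ideas of Kerman and Sawyer~\cite{KS} and of Muckenhoupt and Wheeden~\cite{MW} and, when $p\neq q$, the factorization method of Maurey~\cite{Mau}. We do not treat multipliers for $\alpha=0$, where this reduction breaks down, nor the spaces $F^{\infty,q}_\alpha$ and the quasi-Banach range.

Section~\ref{sec:2} fixes the notation and lists the results we borrow. Section~\ref{sec:3} contains the reproducing formula, and Section~\ref{sec:4} the characterization by differences. The reduction to a trace inequality is carried out in Section~\ref{sec:5}, and is applied to Triebel--Lizorkin and Besov spaces in Sections~\ref{sec:6} and~\ref{sec:7}. Section~\ref{sec:8} deals with capacities.

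\section{Preliminaries}\label{sec:2}

We work under the standing assumptions of~\cite{BCP,C}. We fix an integer $h\geq1$ and set $r_k=2^{-k}$ for $k\in\N=\{0,1,\dots\}$. The constants implicit in $\lesssim$ and $\asymp$ may depend on the group and on fixed parameters, but not on functions, points, or scales.

\subsection{Filtrations and Exponential Coordinates}

Let $G$ be a connected Lie group of dimension $n\geq1$ with a left Haar measure $\beta_L$. Let $\beta=\Delta_L\cdot\beta_L$ for some positive character $\Delta_L$, and write $\norm{\,\cdot\,}_p$ for the norm of $L^p(\beta)$. The Lie algebra $\gf$ of left-invariant vector fields carries a filtration $(\gf_\lambda)$. We fix an orthonormal basis $X_1,\dots,X_n$ compatible with it, with degrees $1\leq\dd_0=d_1\leq\dots\leq d_n$. Thus $[X_i,X_j]$ is a linear combination of the $X_l$ with $d_l\leq d_i+d_j$. We set $Q=\sum_i d_i$; this is the number $Q_*$ of~\cite{C}.

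Define linear maps $\delta_r$ of $\gf$ by $\delta_rX_i=r^{d_i}X_i$, and put
\[
\ad_rZ=\delta_r^{-1}\circ\ad(\delta_rZ)\circ\delta_r .
\]
The condition on the brackets shows that $\norm{\ad_rZ}\lesssim\abs Z$ uniformly for $r\in(0,1]$.

Let $\abs{\,\cdot\,}_*$ be the control modulus and $d(x,y)=\abs{y^{-1}x}_*$ the associated left-invariant distance. Its open balls $B(x,r)$ are relatively compact, and $\beta_L(B(x,r))\asymp r^Q$ for bounded $r$. If $B=B(x,r)$, we write $cB=B(x,cr)$. By~\cite[Proposition 6.1]{ER}, $\abs{\exp Z}_*\asymp\max_i\abs{Z_i}^{1/d_i}$ for $Z=\sum_i Z_iX_i$ near $0$. We may therefore fix a small open cube $\Omega\subseteq\gf$ centred at $0$ and a number $c_0=2^{k_0}$, $k_0\in\N$, such that $\exp$ is a diffeomorphism near $h\overline\Omega$ and
\begin{equation}\label{eq:box}
\begin{gathered}
B(e,r/c_0)\subseteq\exp(\delta_r\Omega)\subseteq\exp(\delta_r(h\Omega))\subseteq B(e,r),\\
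\norm{\ad_rZ}\leq1\quad\text{for }Z\in h\Omega,
\end{gathered}
\end{equation}
for every $r\in(0,1]$. The map $Z\mapsto\exp\delta_rZ$ sends Lebesgue measure on $h\Omega$ to a measure which is comparable with $r^{-Q}\beta$ on its range.

For $F\in C^m(G)$ we define
\[
J^m_rF=\sum_{l=0}^m\ \sum_{i_1,\dots,i_l}\abs{(\delta_rX_{i_1})\cdots(\delta_rX_{i_l})F}.
\]
This function increases with $r$, and $J^m_r(FF')\lesssim J^m_rF\,J^m_rF'$. Integrating along the curves which define $d$ (cf.~\cite[Lemma 7.5]{C}), one gets
\begin{equation}\label{eq:mv}
\abs{F(z)-F(x)}\leq\frac rR\sup_{B(x,r)}J^1_RF\qquad(z\in B(x,r),\ r\leq R\leq1).
\end{equation}

\subsection{Averages}

We set
\[
A_rg(x)=r^{-Q}\int_{B(x,r)}\abs g\,\dd\beta_L .
\]
For fixed $c\geq1$ and for $r\leq c$, $s\leq cr$, the triangle inequality and Fubini's theorem give
\begin{equation}\label{eq:av}
\begin{gathered}
\sup_{B(x,s)}A_rg\lesssim A_{r+s}g(x),\qquad A_rA_sg\lesssim A_{r+s}g,\\
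A_{cr}g\lesssim\min\big(A_rA_{(c+1)r}g,\ A_{(c+1)r}A_rg\big).
\end{gathered}
\end{equation}

\subsection{Besov and Triebel--Lizorkin Spaces}

Let $\Lc$ be a weighted subcoercive operator of degree $\Df$. In particular, $\Lc$ is a linear combination of products $X_{i_1}\cdots X_{i_l}$ with $d_{i_1}+\dots+d_{i_l}\leq\Df$. Let $\Sc(G)$ be the space of smooth functions whose left-invariant derivatives all decay faster than any exponential of $\abs{\,\cdot\,}_*$. Given $\alpha\in\R$, let $M$ be the least element of $\N$ with $M\Df>\alpha$, and set $W_t=(t\Lc)^M\ee^{-t\Lc}$. The spaces of~\cite{BCP} are the subspaces of $\Sc'(G)$ defined by the norms
\[
\begin{aligned}
\norm f_{B^{p,q}_\alpha}&=\norm{\ee^{-\Lc}f}_p+\big\lVert t^{-\alpha/\Df}\norm{W_tf}_p\big\rVert_{L^q((0,1],\dd t/t)},&&p,q\in[1,\infty],\\
\norm f_{F^{p,q}_\alpha}&=\norm{\ee^{-\Lc}f}_p+\big\lVert\norm{t^{-\alpha/\Df}W_tf}_{L^q((0,1],\dd t/t)}\big\rVert_p,&&p\in(1,\infty),\ q\in[1,\infty].
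\end{aligned}
\]
They embed in $L^p(\beta)$ when $\alpha>0$. In order to treat them together, we let $(\Yc,\Xc)$ stand for either of the pairs
\[
\big(B^{p,q}_\alpha,\ \ell^q(\N;L^p(\beta))\big),\qquad\big(F^{p,q}_\alpha,\ L^p(\beta;\ell^q(\N))\big),
\]
always with $p,q$ in the ranges just indicated.

We borrow two facts from~\cite{BCP}; they are restated in~\cite[Theorem 2.9, Lemmas 2.12 and 2.16]{C}. For $\kappa_0>0$, put
\[
T_kg(x)=r_k^{-Q}\int_G\abs{g(y)}\exp\big(-\kappa_0(d(x,y)/r_k)^{\Df/(\Df-1)}\big)\,\dd\beta_L(y).
\]
The first fact is the Gaussian estimate: for some $\kappa_0$,
\begin{equation}\label{eq:gauss}
\abs{\ee^{-t\Lc}g}+\abs{W_tg}\lesssim T_kg\qquad(r_{k+1}^\Df<t\leq r_k^\Df).
\end{equation}
The second is the boundedness of $(g_k)\mapsto(T_kg_k)$ on $\Xc$. Since $A_{cr_k}g\lesssim T_kg$, and since shifts of the index do not increase the norm of $\Xc$, we have
\begin{equation}\label{eq:V}
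\norm{(T_kg_k)_k}_\Xc+\norm{(A_{cr_k}g_k)_k}_\Xc+\Big\lVert\Big(\sum_l2^{-\eps\abs{k-l}}\abs{g_l}\Big)_k\Big\rVert_\Xc\lesssim\norm g_\Xc
\end{equation}
for fixed $c,\eps>0$.

\begin{lem}\label{lem:syn}
Take $\alpha>0$, an integer $m\geq M\Df$, and $g\in\Xc$. If $f_k\in C^m(G)$ and $J^m_{r_k}f_k\leq r_k^\alpha g_k$ for every $k$, then $f=\sum_kf_k$ converges in $L^p(\beta)$ and $\norm f_\Yc\lesssim\norm g_\Xc$.
\end{lem}

\begin{proof}
Clearly $\sum_k\norm{f_k}_p\lesssim\norm g_\Xc$. Take $t\in(r_{i+1}^\Df,r_i^\Df]$. By~\eqref{eq:gauss}, $\abs{W_tf_k}\lesssim r_k^\alpha T_ig_k$. Since $\abs{\Lc^Mf_k}\lesssim r_k^{\alpha-M\Df}g_k$, we also have
\[
\abs{W_tf_k}=t^M\abs{\ee^{-t\Lc}\Lc^Mf_k}\lesssim(r_i/r_k)^{M\Df}r_k^\alpha T_ig_k .
\]
Hence $t^{-\alpha/\Df}\abs{W_tf}\lesssim T_i\big(\sum_k2^{-\eps\abs{i-k}}g_k\big)$ with $\eps=\min(\alpha,M\Df-\alpha)$, and~\eqref{eq:V} applies.
\end{proof}

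\subsection{Differences}

We write
\[
\Delta^{(h)}_yf(x)=\sum_{j=0}^h(-1)^{h-j}\binom hjf(xy^j),\qquad D_kf(x)=r_k^{-Q}\int_{B(e,r_k)}\abs{\Delta^{(h)}_yf(x)}\,\dd\beta(y).
\]
By Minkowski's inequality, $\norm{D_kf}_p\lesssim\norm f_p$ for every $p\in[1,\infty]$. By~\eqref{eq:box},
\begin{equation}\label{eq:Dexp}
\int_\Omega\abs{\Delta^{(h)}_{\exp\delta_{r_k}Z}f}\,\dd Z\lesssim D_kf\lesssim\int_\Omega\abs{\Delta^{(h)}_{\exp\delta_{c_0r_k}Z}f}\,\dd Z,
\end{equation}
where the second inequality requires $k\geq k_0$.

\begin{lem}
If $k\geq k_0$ and $0\leq l\leq k$, then
\begin{align}
D_kF(x)&\lesssim\abs{F(x)}+A_{c_0r_k}F(x)&&(F\in L^1_{\mathrm{loc}}(\beta)),\label{eq:D1}\\
D_kF(x)&\lesssim2^{-(k-l)h\dd_0}\sup_{B(x,c_0r_k)}J^h_{r_l}F&&(F\in C^h(G)).\label{eq:D2}
\end{align}
\end{lem}

\begin{proof}
We use the second inequality in~\eqref{eq:Dexp}. For~\eqref{eq:D1}, expand the difference and take $jZ$ as a new variable in the $j$-th term, $j\geq1$. For~\eqref{eq:D2}, apply the identity
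\begin{equation}\label{eq:int}
\Delta^{(h)}_{\exp Y}F(x)=\int_{[0,1]^h}(Y^hF)\big(x\exp((s_1+\dots+s_h)Y)\big)\,\dd s
\end{equation}
to $Y=\delta_{c_0r_k}Z=\sum_iZ_i(c_0r_k/r_l)^{d_i}\delta_{r_l}X_i$.
\end{proof}

\section{A Reproducing Formula}\label{sec:3}

In this section we split an arbitrary function into smooth pieces, each of which is controlled pointwise by the differences at a single scale.

\begin{teo}\label{teo:rep}
Take $m\in\N$. Every $f\in L^1_{\mathrm{loc}}(\beta)$ is the sum in $L^1_{\mathrm{loc}}(\beta)$ of a series $\sum_kf_k$ of elements of $C^m(G)$ such that
\[
J^m_{r_k}(f_0+\dots+f_k)\lesssim A_{r_k}f\quad(k\geq0),\qquad J^m_{r_k}f_k\lesssim A_{r_k}D_kf\quad(k\geq1).
\]
\end{teo}

The construction starts from the means used in the classical proofs of Jackson's inequality (cf.~\cite{Nik}). We then form an infinite product of these means, much as one does to construct a scaling function in wavelet theory~\cite{Dau}.

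Fix $\phi\in C^\infty_c(\Omega)$ with $\phi\geq0$ and $\int\phi=1$, and set
\[
\psi=\sum_{j=1}^h(-1)^{j+1}\binom hjj^{-n}\phi(\,\cdot\,/j),\qquad P_rf(x)=\int_\gf f(x\exp\delta_rZ)\psi(Z)\,\dd Z
\]
for $r\in(0,1]$. Then $\psi\in C^\infty_c(h\Omega)$, $P_r1=1$, and $P_r$ is the convolution with a test function. Since $\exp(jY)=(\exp Y)^j$,
\begin{equation}\label{eq:jack}
\abs{f-P_{r_k}f}=\Big\lvert\int_\Omega\Delta^{(h)}_{\exp\delta_{r_k}Z}f\ \phi(Z)\,\dd Z\Big\rvert\lesssim D_kf .
\end{equation}
We denote by $P^+_r$ the positive operator obtained with $\phi$ in place of $\psi$.

\begin{lem}\label{lem:P}
For every $m\in\N$ there is $C_m\geq1$ such that, for $0<r\leq R\leq1$, $g\in L^1_{\mathrm{loc}}(\beta)$, and $F\in C^\infty(G)$:
\begin{enumerate}
\item[\textnormal{(a)}] $J^m_rP_rg+J^m_rP_r^+g\leq C_mA_rg$;
\item[\textnormal{(b)}] $J^m_RP_rF(x)\leq C_m\sup_{B(x,r)}J^m_RF$;
\item[\textnormal{(c)}] $J^m_R(P_rF-F)(x)\leq C_m(r/R)\sup_{B(x,r)}J^{m+1}_RF$.
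\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $g$ is smooth. On $h\Omega$, consider the vector fields
\[
V_{r,i}(Z)=\frac{\ad_rZ}{\ee^{\ad_rZ}-1}X_i .
\]
By~\eqref{eq:box}, they are bounded together with their derivatives of every order, uniformly in $r$. By the formula for the differential of $\exp$, the curves $s\mapsto\exp(s\delta_rX_i)\exp(\delta_rZ)$ and $s\mapsto\exp\delta_r(Z+sV_{r,i}(Z))$ have the same velocity at $s=0$. An integration by parts then gives
\[
(\delta_rX_i)P_rg(x)=-\int_\gf g(x\exp\delta_rZ)\operatorname{div}(\psi V_{r,i})(Z)\,\dd Z .
\]
This is an operator of the same form as $P_r$, with a density which stays bounded in $C^\infty_c(h\Omega)$. Iteration proves the estimate for $P_r$, and the same argument applies to $P_r^+$.

(b) Take $y=\exp(s\delta_rZ)$ with $s\in[0,1]$ and $Z\in h\Omega$. Then $y\in B(e,r)$, and $y=\exp\delta_RZ'$ for some $Z'\in h\Omega$. We have
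\[
X[F(\,\cdot\,y)]=[(\Ad(y^{-1})X)F](\,\cdot\,y),\qquad\Ad(y^{-1})\delta_RX_i=\delta_R\,\ee^{-\ad_RZ'}X_i .
\]
Therefore $J^m_R[F(\,\cdot\,y)](x)\lesssim(J^m_RF)(xy)$. It remains to take $s=1$ and integrate in $Z$.

(c) With $Y=\delta_rZ$, write $F(x\exp Y)-F(x)=\int_0^1(YF)(x\exp sY)\,\dd s$. Apply the last estimate to $YF$, and observe that $J^m_R(YF)\lesssim(r/R)J^{m+1}_RF$ because $d_i\geq1$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:rep}]
Fix $N\geq1$ so that $\eps=2^{-N}$ satisfies $\eps C_{m+1}\leq1/2$. For $l\geq j\geq1$, set
\[
\Phi_{j,l}=P_{\eps^l}P_{\eps^{l-1}}\cdots P_{\eps^j}.
\]
Let $R=\eps^j$, and observe that $\eps^{j+1}+\dots+\eps^{l+1}<R$. We apply part (c) of Lemma~\ref{lem:P} once, part (b) $l-j$ times, and then part (a), the last two with $m+1$ in place of $m$. This gives
\[
J^m_R(\Phi_{j,l+1}g-\Phi_{j,l}g)(x)\leq C_m(\eps C_{m+1})^{l-j+1}\sup_{B(x,R)}A_Rg\lesssim2^{j-l}A_{2R}g(x).
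\]
Hence $\Phi_jg=\lim_l\Phi_{j,l}g$ exists in $C^m(G)$ for every $g\in L^1_{\mathrm{loc}}(\beta)$, and
\begin{equation}\label{eq:Phi}
J^m_{\eps^j}\Phi_jg\lesssim A_{2\eps^j}g,\qquad\Phi_j1=1,\qquad\Phi_j=\Phi_{j+1}P_{\eps^j}.
\end{equation}
The first two properties give
\[
\abs{\Phi_jf(x)-f(x)}\lesssim\eps^{-jQ}\int_{B(e,2\eps^j)}\abs{f(xy)-f(x)}\,\dd\beta_L(y),
\]
so that $\Phi_jf\to f$ in $L^1_{\mathrm{loc}}(\beta)$. The third one then yields the reproducing formula
\[
f=\Phi_1f+\sum_{j\geq1}\Phi_{j+1}(f-P_{\eps^j}f).
\]
Set $f_0=\Phi_1f$ and $f_{Nj}=\Phi_{j+1}(f-P_{\eps^j}f)$ for $j\geq1$, and let the remaining $f_k$ vanish. If $Nj\leq k<N(j+1)$, then $f_0+\dots+f_k=\Phi_{j+1}f$ and $2\eps^{j+1}\leq r_k\leq\eps^j$. Both estimates now follow from~\eqref{eq:Phi} and~\eqref{eq:jack}.
\end{proof}

\section{Characterization by Differences}\label{sec:4}

We use the functionals of~\cite[Section 7]{C}.

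\begin{deff}
For $\alpha>0$, set
\[
S^q_{\alpha,h}f(x)=\Big\lVert t^{-\alpha-Q}\int_{B(e,t)}\abs{\Delta^{(h)}_yf(x)}\,\dd\beta(y)\Big\rVert_{L^q((0,1],\dd t/t)}
\]
and
\[
\mathscr D(f)=\begin{cases}\big\lVert\abs y_*^{-\alpha-Q/q}\norm{\Delta^{(h)}_yf}_p\big\rVert_{L^q_y(B(e,1),\beta)}&\text{if }\Yc=B^{p,q}_\alpha,\\[1mm]
\norm{S^q_{\alpha,h}f}_p&\text{if }\Yc=F^{p,q}_\alpha.\end{cases}
\]
\end{deff}

\begin{teo}\label{teo:diff}
Take $h\geq1$ and $\alpha>0$, and let $\Yc$ be $B^{p,q}_\alpha$ or $F^{p,q}_\alpha$. Then
\begin{equation}\label{eq:diff}
\norm f_\Yc\lesssim\norm f_p+\norm{(r_k^{-\alpha}D_kf)_k}_\Xc\lesssim\norm f_p+\mathscr D(f)
\end{equation}
for every $f\in L^p(\beta)$. If $\alpha<h\dd_0$, the three quantities are equivalent. If $\alpha\geq h\dd_0$, the first is equivalent to neither of the others, even on $C^\infty_c(G)$.
\end{teo}

This contains~\cite[Theorem 7.2, Propositions 7.4 and 7.8]{C}, where $h=1$, or $h=2$ and $\Yc=B^{p,q}_\alpha$. The Riemannian case $\gf_1=\gf$ is in~\cite[Theorem 7.6.3]{Tri}. On nilpotent groups, second order differences were considered in~\cite{Sak,DD}, and a different kind of higher order differences in~\cite{Giu}. We shall quote from~\cite[Propositions 7.7 and 7.9]{C} the inequality
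\begin{equation}\label{eq:direct}
\norm f_p+\mathscr D(f)\lesssim\norm f_\Yc\qquad(0<\alpha<h\dd_0).
\end{equation}

For the examples, both here and in Section~\ref{sec:8}, we fix a real $\vartheta\in C^\infty_c(G)$ with $X_1\vartheta=1$ on a ball $V$ of radius at most $1$, and we set
\begin{equation}\label{eq:osc}
\omega_N=\exp(\mathrm i\,r_N^{-\dd_0}\vartheta),\qquad\text{so that}\quad J^m_{r_N}\omega_N\lesssim1
\end{equation}
for every fixed $m$. We also write $Z^\circ=\lim_{r\to0}r^{-\dd_0}\delta_rZ$, which is the component of $Z$ in $\gf_{\dd_0}$.

\begin{proof}
\textsc{Step I} Apply Theorem~\ref{teo:rep} with $m\geq M\Df$. Lemma~\ref{lem:syn} then applies with a constant multiple of the sequence $g_0=A_1f$, $g_k=A_{r_k}(r_k^{-\alpha}D_kf)$, $k\geq1$. By~\eqref{eq:V}, this proves the first inequality in~\eqref{eq:diff}.

Since the integral over $B(e,t)$ increases with $t$,
\begin{equation}\label{eq:SD}
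S^q_{\alpha,h}f\lesssim\norm{(r_k^{-\alpha}D_kf)_k}_{\ell^q}\lesssim D_0f+S^q_{\alpha,h}f .
\end{equation}
This gives the second inequality for $F^{p,q}_\alpha$. For $B^{p,q}_\alpha$, let $\eta_l$ be the $L^q$ norm of $\abs y_*^{-\alpha-Q/q}\norm{\Delta^{(h)}_yf}_p$ on $\{r_{l+1}\leq\abs y_*<r_l\}$. By the inequalities of Minkowski and H\"older,
\[
r_k^{-\alpha}\norm{D_kf}_p\lesssim\sum_{l\geq k}2^{-(l-k)(Q+\alpha)}\eta_l,
\]
and we take $\ell^q$ norms. The equivalence for $\alpha<h\dd_0$ now follows from~\eqref{eq:direct}.

\textsc{Step II} Take $f\in C^\infty_c(G)$. By~\eqref{eq:Dexp} and~\eqref{eq:int},
\begin{equation}\label{eq:sat}
\liminf_{k\to\infty}r_k^{-h\dd_0}D_kf(x)\gtrsim\int_\Omega\abs{(Z^\circ)^hf(x)}\,\dd Z\gtrsim\abs{X_1^hf(x)},
\end{equation}
because all norms on the polynomials in $Z$ of degree at most $h$ are equivalent. If $\alpha>h\dd_0$, or if $\alpha=h\dd_0$ and $q<\infty$, the middle term of~\eqref{eq:diff} is therefore infinite whenever $X_1^hf\neq0$.

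Assume that $\alpha=h\dd_0$ and $q=\infty$. By~\eqref{eq:sat}, the middle term dominates $\norm{X_1^hf}_p$. Fix a non-zero $\zeta\in C^\infty_c(V)$ and set $f=\sum_{N=1}^\nu\pm r_N^\alpha\zeta\omega_N$. By Lemma~\ref{lem:syn}, $\norm f_\Yc\lesssim1$ uniformly in $\nu$ and in the signs. On the other hand,
\[
X_1^hf=\mathrm i^h\zeta\sum_{N=1}^\nu\pm\omega_N+O(1).
\]
By Khintchine's inequality, for large $\nu$ some choice of signs gives $\norm{X_1^hf}_p\gtrsim\norm{X_1^hf}_1\gtrsim\sqrt\nu$.
\end{proof}

\section{Multipliers and Trace Inequalities}\label{sec:5}

As in~\cite{C}, $\Mult(\Yc)$ is the space of $u\in\Sc'(G)$ such that $\norm{uf}_\Yc\leq C\norm f_\Yc$ for every $f\in\Sc(G)$, and $\norm u_\Mult$ is the best constant. Multiplication by $\Delta_L^{1/p}$ identifies the spaces relative to $\beta$ with those relative to $\beta_L$ (cf.~\cite[Proposition 2.25]{C}), so that the multipliers do not depend on $\beta$.

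\emph{From now on, $\beta=\beta_L$ and $0<\alpha<h\dd_0$.} Since $h$ is arbitrary, this covers every $\alpha>0$. We also fix an integer $m\geq\max(h,M\Df)$.

\begin{deff}
For $u\in L^\infty(\beta)$ and for a sequence $g=(g_j)$ of measurable functions, set
\[
v_k=r_k^{-\alpha}D_ku,\qquad Ig=\sum_{j\in\N}r_j^\alpha A_{r_j}g_j,\qquad\Nc(u)=\sup_{\norm g_\Xc\leq1}\norm{(v_k\,Ig)_k}_\Xc .
\]
\end{deff}

Notice that $\norm{Ig}_p\lesssim\norm g_\Xc$. By Fatou's lemma, the seminorm $\Nc$ is lower semicontinuous with respect to almost everywhere convergence.

\begin{teo}\label{teo:red}
The space $\Mult(\Yc)$ consists of the $u\in L^\infty(\beta)$ with $\Nc(u)<\infty$, and
\[
\norm u_\Mult\asymp\norm u_\infty+\Nc(u).
\]
Multiplication by such a function is bounded on the whole of $\Yc$.
\end{teo}

Reductions of this kind are the basis of the Euclidean theory in~\cite{MS}. We first compare the elements of $\Yc$ with the potentials $Ig$. Given $g$, we abbreviate $\gamma^c_j=r_j^\alpha A_{cr_j}g_j$.

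\begin{lem}\label{lem:pot}
The following hold:
\begin{enumerate}
\item[\textnormal{(i)}] every $f\in\Yc$ is a sum $\sum_jf_j$ with $J^m_{r_j}f_j\leq\gamma^1_j$ for some $g$ with $\norm g_\Xc\lesssim\norm f_\Yc$; in particular, $\abs f\leq Ig$;
\item[\textnormal{(ii)}] for every $g\in\Xc$, the smooth functions $f_j=2^Qr_j^\alpha P^+_{r_j}A_{2r_j}g_j$ satisfy $f_j\geq\gamma^1_j$ and $J^m_{r_j}f_j\lesssim\gamma^3_j$; their sum $f$ satisfies $f\geq Ig$ and $\norm f_\Yc\lesssim\norm g_\Xc$;
\item[\textnormal{(iii)}] for fixed $c\geq1$, $\norm{(v_k\sum_j\gamma^c_j)_k}_\Xc\lesssim\Nc(u)\norm g_\Xc$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from Theorems~\ref{teo:rep} and~\ref{teo:diff}. For (ii), observe that $2^QA_{2r}g_j\geq A_rg_j(x)$ on $B(x,r)$, and use Lemmas~\ref{lem:P} and~\ref{lem:syn} with~\eqref{eq:av} and~\eqref{eq:V}. For (iii), \eqref{eq:av} gives $\sum_j\gamma^c_j\lesssim I\tilde g$ with $\tilde g_j=A_{(c+1)r_j}g_j$, and $\norm{\tilde g}_\Xc\lesssim\norm g_\Xc$.
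\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:red}]
For $u\in L^\infty(\beta)$, let $u=\sum_ku_k$ be the decomposition of Theorem~\ref{teo:rep}, and set $U_k=u_0+\dots+u_k$. Then
\begin{equation}\label{eq:u}
J^m_{r_k}U_k\lesssim\norm u_\infty\quad(k\geq0),\qquad J^m_{r_k}u_k\lesssim r_k^\alpha A_{r_k}v_k\quad(k\geq1).
\end{equation}
When $f=\sum_jf_j$, we write $F_k=\sum_{j\leq k}f_j$, so that $F_k=0$ for $k<0$.

\textsc{Step I} Take $u\in L^\infty(\beta)$ and $f\in\Yc$, and decompose $f$ as in Lemma~\ref{lem:pot}~(i). Since $U_kF_k\to uf$ in $L^1_{\mathrm{loc}}(\beta)$, we have $uf=\sum_k(U_kf_k+u_kF_{k-1})$. If $j\leq k$, then $\gamma^1_j(x)\lesssim\gamma^2_j(z)$ for $z\in B(x,r_k)$. Hence~\eqref{eq:u} gives
\[
J^m_{r_k}(U_kf_k+u_kF_{k-1})\lesssim r_k^\alpha A_{r_k}\Big(\norm u_\infty\abs{g_k}+v_k\sum_j\gamma^2_j\Big).
\]
By Lemmas~\ref{lem:syn} and~\ref{lem:pot}~(iii), $\norm{uf}_\Yc\lesssim(\norm u_\infty+\Nc(u))\norm f_\Yc$.

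For smooth $u$, \eqref{eq:D2} gives $v_k\lesssim r_k^{h\dd_0-\alpha}\norm{J^h_1u}_\infty$; this is trivial for $k<k_0$. Consequently,
\begin{equation}\label{eq:smooth}
\norm u_\Mult+\Nc(u)\lesssim\norm{J^h_1u}_\infty .
\end{equation}

\textsc{Step II} We prove the converse estimate for $u\in C^\infty_c(G)$. For every test function $f$ and every $\nu\geq1$ we have $\norm{u^\nu f}_p\lesssim\norm u_\Mult^\nu\norm f_\Yc$. Taking $\nu$-th roots, we get $\norm u_\infty\leq\norm u_\Mult$.

Take $g$ with $\norm g_\Xc\leq1$. By monotone convergence, we may assume that the $g_j$ are bounded and compactly supported, and vanish for large $j$. Define $f_j$ and $f$ as in Lemma~\ref{lem:pot}~(ii), so that $f\in C^\infty_c(G)$. Let $L\geq k_0$ be an integer to be chosen; implicit constants will not depend on $L$. Set $R_k=f-F_{k-L}$ and $f_{j,x}=f_j-f_j(x)$. Then
\[
F_{k-L}(x)\,u=uf-uR_k-\sum_{j\leq k-L}uf_{j,x}.
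\]
By~\eqref{eq:D1} and the bound $D_ku\lesssim\norm u_\infty$, we obtain
\begin{equation}\label{eq:split}
f(x)D_ku(x)\lesssim D_k(uf)(x)+\norm u_\infty(R_k+A_{c_0r_k}R_k)(x)+\sum_{j\leq k-L}D_k(uf_{j,x})(x).
\end{equation}
For $k<L$ this is trivial, since $R_k=f$. We multiply by $r_k^{-\alpha}$ and take norms in $\Xc$. The first term contributes $\lesssim\norm{uf}_\Yc\lesssim\norm u_\Mult$, by Theorem~\ref{teo:diff}. The second contributes $\lesssim2^{L\alpha}\norm u_\infty$, because $r_k^{-\alpha}R_k\lesssim\sum_{j>k-L}2^{-(j-k)\alpha}A_{3r_j}g_j$.

To deal with the third term, fix $j\leq k-L$, set $c=c_0+3$, and write
\[
u=U_{j+L}+\sum_{j+L<l\leq k}u_l+(u-U_k).
\]
By~\eqref{eq:av}, $J^m_{r_j}f_j\lesssim\gamma^c_j(x)$ on $B(x,c_0r_k)$. Using~\eqref{eq:mv} for the term of order zero, we deduce that
\[
J^h_{r_l}f_{j,x}\lesssim2^{-L}\gamma^c_j(x)\quad\text{on }B(x,c_0r_k),\qquad j+L\leq l\leq k .
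\]
We now use~\eqref{eq:u}, together with~\eqref{eq:D2} for the first two pieces of $u$ and~\eqref{eq:D1} for the last one. Since $f_{j,x}(x)=0$, we get
\[
\begin{aligned}
D_k(U_{j+L}f_{j,x})(x)&\lesssim2^{-(k-j-L)h\dd_0}\norm u_\infty\gamma^c_j(x),\\
D_k(u_lf_{j,x})(x)&\lesssim2^{-L}2^{-(k-l)h\dd_0}\gamma^c_j(x)\,r_l^\alpha A_{cr_l}v_l(x),\\
D_k((u-U_k)f_{j,x})(x)&\lesssim2^{-L}\gamma^c_j(x)\sum_{l>k}r_l^\alpha A_{cr_k}v_l(x).
\end{aligned}
\]
As $\alpha<h\dd_0$, the first line contributes $\lesssim2^{Lh\dd_0}\norm u_\infty$, by~\eqref{eq:V}. In the other two lines we move $\gamma^c_j(x)$ inside the averages, using $\gamma^c_j(x)\lesssim\gamma^{2c}_j(z)$ for $z\in B(x,cr_j)$. Set $H_l=v_l\sum_j\gamma^{2c}_j$. After summation in $j$ and $l$ and multiplication by $r_k^{-\alpha}$, these two lines are bounded by a constant times
\[
2^{-L}\sum_{l\leq k}2^{-(k-l)(h\dd_0-\alpha)}A_{cr_l}H_l+2^{-L}A_{cr_k}\Big(\sum_{l>k}2^{-(l-k)\alpha}H_l\Big).
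\]
By~\eqref{eq:V} and Lemma~\ref{lem:pot}~(iii), this sequence has norm $\lesssim2^{-L}\Nc(u)$. Since $Ig\leq f$, we have proved that
\[
\Nc(u)\lesssim\norm u_\Mult+2^{Lh\dd_0}\norm u_\infty+2^{-L}\Nc(u).
\]
By~\eqref{eq:smooth}, $\Nc(u)$ is finite. Choosing $L$ large, we conclude that $\Nc(u)\lesssim\norm u_\Mult$.

\textsc{Step III} Take any $u\in\Mult(\Yc)$. It is locally integrable, since $\Yc\subseteq L^p(\beta)$. Left translations are isometries of $\Yc$, so that all the left translates of $u$ have the same multiplier norm. Let $(\rho_\nu)$ be a positive approximate identity in $C^\infty_c(G)$. By Minkowski's inequality, $\norm{(\rho_\nu*u)f}_\Yc\lesssim\norm u_\Mult\norm f_\Yc$ for every test function $f$. The cut-off functions $\tau_\nu=P_1^+\chi_{B(e,\nu)}$ are bounded in $\Mult(\Yc)$, by Lemma~\ref{lem:P} and~\eqref{eq:smooth}. Thus the test functions $\tau_\nu(\rho_\nu*u)$ have multiplier norms $\lesssim\norm u_\Mult$. A subsequence converges to $u$ almost everywhere, so that \textsc{Step II} and semicontinuity give $\norm u_\infty+\Nc(u)\lesssim\norm u_\Mult$.
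\end{proof}

\section{Pointwise Multipliers of Triebel--Lizorkin Spaces}\label{sec:6}

A weight is a measurable function $w\colon G\to[0,\infty]$, and we write $w(E)=\int_Ew\,\dd\beta$. The sequence $b$ in the next definition is needed only for Besov spaces; $\mathbf 1$ denotes the constant sequence $1$.

\begin{deff}
Take $p\in[1,\infty)$ and $b\in(0,\infty)^\N$. For a locally integrable weight $w$, set
\[
[w]_b=\sup_B\ w(B)^{-1/p'}\Big\lVert\Big(b_j^{-1/p}r_j^\alpha\norm{A_{r_j}(w\chi_B)}_{p'}\Big)_j\Big\rVert_{\ell^{p'}},
\]
where $B$ runs over the balls of radius at most $1$ with $w(B)>0$ (and $[0]_b=0$). For all other weights, set $[w]_b=\infty$.
\end{deff}

Thus, for $p>1$, $[w]_b$ is the least $K$ such that
\[
\sum_{j\in\N}b_j^{1-p'}2^{j(Q-\alpha)p'}\int_Gw\big(B\cap B(x,2^{-j})\big)^{p'}\,\dd\beta(x)\leq K^{p'}w(B)
\]
for all such balls. For $p=1$, $[w]_b=\sup_jb_j^{-1}r_j^\alpha\norm{A_{r_j}w}_\infty$.

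\begin{teo}\label{teo:F}
Take $p\in(1,\infty)$, $q\in[1,\infty]$, and $\alpha\in(0,h\dd_0)$. Then $\Mult(F^{p,q}_\alpha)$ consists of the $u\in L^\infty(\beta)$ such that $[(S^q_{\alpha,h}u)^p]_{\mathbf 1}$ is finite, and
\[
\norm u_\Mult\asymp\norm u_\infty+[(S^q_{\alpha,h}u)^p]_{\mathbf 1}.
\]
\end{teo}

In~\cite[Theorem 5.4]{C} this space is described for $\alpha>Q/p$; see Remark~\ref{oss:large} for a comparison. We need two lemmas. The first is a version of the theorem of Kerman and Sawyer~\cite{KS}, with constants which are uniform in $b$. Since $w$ need not be doubling, we normalize averages by enlarged balls, as in~\cite{NTV}.

\begin{lem}\label{lem:KS}
Take $p\in[1,\infty)$, and let $K$ be the best constant in
\[
\int_G(Ig)^pw\,\dd\beta\leq K^p\sum_jb_j\norm{g_j}_p^p .
\]
Then $K\asymp[w]_b$, with constants independent of $w$ and $b$.
\end{lem}

\begin{proof}
If $K<\infty$, then $w$ is locally integrable, as one sees by taking for $g_0$ the characteristic function of a ball. We may therefore assume that $w$ is locally integrable. Set $s=p'$. Since $A_r$ has a symmetric kernel, $K$ is also the best constant in
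\begin{equation}\label{eq:dual}
\big\lVert\big(b_j^{-1/p}r_j^\alpha\norm{A_{r_j}(\varphi w)}_s\big)_j\big\rVert_{\ell^s}\leq K\norm\varphi_{L^s(w)}\qquad(\varphi\geq0).
\end{equation}
Hence $[w]_b\leq K$, with equality if $p=1$. Assume that $p>1$ and $[w]_b<\infty$.

Let $\Bc_j$ be the family of balls of radius $r_j/3$ centred at the points of a maximal $(r_j/3)$-separated set. These balls cover $G$, and their halves are disjoint. By comparison of volumes, a ball of radius $\lesssim r_j$ meets a bounded number of them. Consequently, for every weight $\sigma$,
\[
r_j^{Q(s-1)}\norm{A_{r_j}\sigma}_s^s\asymp\sum_{B\in\Bc_j}\sigma(B)^s\asymp\sum_{B\in\Bc_j}\sigma(3B)^s .
\]
Let $\Bc$ be the disjoint union of the $\Bc_j$, from which we discard the balls with $w(3B)=0$. Define a measure $\nu$ on $\Bc$ and an operator $\Theta$ by
\[
\nu(\{B\})=b_j^{-s/p}r_j^{\alpha s-Q(s-1)}w(3B)^s\quad(B\in\Bc_j),\qquad\Theta\varphi(B)=\frac1{w(3B)}\int_B\varphi w\,\dd\beta .
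\]
The left-hand side of~\eqref{eq:dual} is comparable with $\norm{\Theta\varphi}_{L^s(\nu)}$. The testing condition on the ball $3B$ gives
\begin{equation}\label{eq:carl}
\nu(\{B'\in\Bc\colon3B'\subseteq3B\})\lesssim[w]_b^s\,w(3B)\qquad(B\in\Bc).
\end{equation}

Clearly $\Theta$ is a contraction from $L^\infty(w)$ into $L^\infty(\nu)$. To prove a weak type $(1,1)$ estimate, take $t>0$ and a finite set $\Bc'$ of balls on which $\Theta\varphi>t$. List its elements by decreasing radius and, for equal radii, by decreasing $w(3B)$. Select a ball whenever it is disjoint from those already selected. Every $B'\in\Bc'$ then meets a selected ball $B$ which does not come later in the list, and we assign $B'$ to such a $B$.

If $B'$ has smaller radius than $B$, its radius is at most half that of $B$, so that $3B'\subseteq3B$. The balls $B'$ assigned to $B$ with the same radius are bounded in number, and satisfy $\nu(\{B'\})\leq\nu(\{B\})$. By~\eqref{eq:carl},
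\[
\nu(\Bc')\lesssim[w]_b^s\sum_{B\text{ selected}}w(3B)\leq\frac{[w]_b^s}t\int_G\varphi w\,\dd\beta .
\]
The Marcinkiewicz interpolation theorem now gives $\norm{\Theta\varphi}_{L^s(\nu)}\lesssim[w]_b\norm\varphi_{L^s(w)}$.
\end{proof}

The second lemma is a form of the inequalities of Muckenhoupt and Wheeden~\cite{MW} and of Wolff~\cite{HW}.

\begin{lem}\label{lem:MW}
Take $p\in(1,\infty)$. For a weight $\sigma$ and $q\in[1,\infty]$, let $\Lambda_q(\sigma)$ be the supremum of $\int_GIg\,\sigma\,\dd\beta$ over the unit ball of $L^p(\beta;\ell^q)$. Then $\Lambda_1(\sigma)\leq\Lambda_q(\sigma)\leq\Lambda_\infty(\sigma)\lesssim\Lambda_1(\sigma)$.
\end{lem}

\begin{proof}
Only the last inequality needs proof, and we may assume that all the $g_j$ equal the same function $g$. Set $g^*=\sup_jA_{2r_j}g$ and $\sigma^*=\sup_jr_j^\alpha A_{3r_j}\sigma$. By~\eqref{eq:av}, \eqref{eq:V}, and duality,
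\[
\norm{g^*}_p\lesssim\norm g_p,\qquad\norm{\sigma^*}_{p'}\lesssim\big\lVert\sup_jr_j^\alpha A_{r_j}\sigma\big\rVert_{p'}=\Lambda_1(\sigma).
\]
Fix $t>0$. If $A_{r_j}g(x)>t$ for some $j$, let $\rho(x)$ be the largest such $r_j$. Choose a maximal disjoint family of balls $B_i=B(x_i,\rho(x_i))$, one radius at a time, starting from the largest. Every such $x$ then lies in some $2B_i$ with $\rho(x)\leq\rho(x_i)$. In addition, $g^*>2^{-Q}t$ on $B_i$. Therefore
\[
\sum_jr_j^\alpha\,\sigma(\{A_{r_j}g>t\})\lesssim\sum_i\rho(x_i)^\alpha\sigma(2B_i)\lesssim\sum_i\int_{B_i}\sigma^*\,\dd\beta\leq\int_{\{g^*>2^{-Q}t\}}\sigma^*\,\dd\beta .
\]
Integration in $t$ gives $\int Ig\,\sigma\,\dd\beta\lesssim\int g^*\sigma^*\,\dd\beta$, and H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:F}]
Set $w=(S^q_{\alpha,h}u)^p$, and let $K_q$ be the norm of $I\colon L^p(\beta;\ell^q)\to L^p(w)$. By~\eqref{eq:SD}, $\norm u_\infty+\Nc(u)\asymp\norm u_\infty+K_q$. If $w$ is not locally integrable, then $K_q=[w]_{\mathbf 1}=\infty$. Otherwise, $K_q$ is the supremum of $\Lambda_q(\varphi w)$ over the positive $\varphi$ in the unit ball of $L^{p'}(w)$. Lemmas~\ref{lem:MW} and~\ref{lem:KS} then give $K_q\asymp K_p\asymp[w]_{\mathbf 1}$. It remains to apply Theorem~\ref{teo:red}.
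\end{proof}

\section{Pointwise Multipliers of Besov Spaces}\label{sec:7}

Since $\Mult(B^{\infty,q}_\alpha)=B^{\infty,q}_\alpha$ for every $\alpha>0$ by~\cite[Proposition 6.2]{C}, we only consider $p<\infty$. When $q\neq p$, the trace inequality of Theorem~\ref{teo:red} is no longer governed by a single weight. We shall replace it with a family of inequalities to which Lemma~\ref{lem:KS} applies.

\begin{deff}
For $q\neq p$, let $\Wc$ be the set of $a\in(0,\infty)^\N$ such that $\sum_ka_k^{q/(q-p)}\leq1$, the exponent being $1$ if $q=\infty$. For $u\in L^\infty(\beta)$, set
\[
w_a=\sum_{k\in\N}a_k\,(2^{k\alpha}D_ku)^p,\qquad
\Kc(u)=\begin{cases}\sup_{a\in\Wc}\inf_{b\in\Wc}\,[w_a]_b&\text{if }p<q,\\
[w_{\mathbf 1}]_{\mathbf 1}&\text{if }p=q,\\
\sup_{b\in\Wc}\inf_{a\in\Wc}\,[w_a]_b&\text{if }p>q.\end{cases}
\]
\end{deff}

\begin{teo}\label{teo:B}
Take $p\in[1,\infty)$, $q\in[1,\infty]$, and $\alpha\in(0,h\dd_0)$. Then $\Mult(B^{p,q}_\alpha)$ consists of the $u\in L^\infty(\beta)$ such that $\Kc(u)$ is finite, and
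\[
\norm u_\Mult\asymp\norm u_\infty+\Kc(u).
\]
\end{teo}

This removes the lower bound on $\alpha$ imposed in~\cite[Theorems 6.6 and 6.10]{C} and, on $\R^n$ and for $p,q\geq1$, in~\cite{NS}. The passage to weighted inequalities follows the method of Maurey~\cite{Mau} and Rubio de Francia (cf.~\cite[Chapter VI]{GR}). We apply it in the scale variable only, so that the auxiliary weights are numerical sequences.

\begin{proof}
The case $p=q$ follows from Theorem~\ref{teo:red} and Lemma~\ref{lem:KS}. Assume that $p\neq q$, and set $\theta=q/p$ and $\theta'=q/(q-p)$. By monotone convergence, it is enough to consider sequences $g$ in $L^p(\beta)$ with finitely many non-zero terms. For such $g$, define
\[
\sigma(g)=(\norm{v_kIg}_p^p)_k,\qquad\tau(g)=(\norm{g_j}_p^p)_j .
\]
Then $\Nc(u)^p$ is the best constant $C$ in $\norm{\sigma(g)}_{\ell^\theta}\leq C\norm{\tau(g)}_{\ell^\theta}$. Let $C(a,b)$ be the best constant in
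\[
\langle a,\sigma(g)\rangle\leq C(a,b)\langle b,\tau(g)\rangle .
\]
By Lemma~\ref{lem:KS}, $C(a,b)\asymp[w_a]_b^p$. By Theorem~\ref{teo:red}, we have to prove that $\Nc(u)\asymp\Kc(u)$.

\textsc{Step I} By H\"older's inequality and its converse, every sequence $\sigma\geq0$ satisfies
\[
\norm\sigma_{\ell^\theta}=\sup_{a\in\Wc}\langle a,\sigma\rangle\quad\text{if }\theta>1,\qquad\norm\sigma_{\ell^\theta}=\inf_{a\in\Wc}\langle a,\sigma\rangle\quad\text{if }\theta<1 .
\]
If $\theta>1$, it follows that $\langle a,\sigma(g)\rangle\leq\inf_bC(a,b)\norm{\tau(g)}_{\ell^\theta}$ for every $a\in\Wc$. If $\theta<1$, it follows that $\norm{\sigma(g)}_{\ell^\theta}\leq\inf_aC(a,b)\langle b,\tau(g)\rangle$ for every $b\in\Wc$. In both cases, $\Nc(u)\lesssim\Kc(u)$.

For the converse, we may assume that $\Nc(u)=1$. Given $g$ and $g'$, set $g''_j=(\abs{g_j}^p+\abs{g'_j}^p)^{1/p}$. Since $I$ has a positive kernel, Minkowski's inequality gives $(Ig'')^p\geq(Ig)^p+(Ig')^p$. Hence
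\begin{equation}\label{eq:convex}
\sigma(g'')\geq\sigma(g)+\sigma(g'),\qquad\tau(g'')=\tau(g)+\tau(g').
\end{equation}

\textsc{Step II} Assume that $\theta>1$, and fix $a\in\Wc$. By~\eqref{eq:convex} and homogeneity, the set $\{\tau(g)\colon\langle a,\sigma(g)\rangle\geq1\}$ is convex. It does not meet the open unit ball of $\ell^\theta$ (of the space of null sequences, if $\theta=\infty$). By the Hahn--Banach theorem, there is a real $b'$ in the unit ball of $\ell^{\theta'}$ such that $\langle b',\,\cdot\,\rangle\geq1$ on this set. By homogeneity, $\langle a,\sigma(g)\rangle\leq\langle\abs{b'},\tau(g)\rangle$ for every $g$. Choosing $b\in\Wc$ with $b\geq\abs{b'}/2$, we get $C(a,b)\leq2$.

\textsc{Step III} Assume that $\theta<1$, and fix $b\in\Wc$. Let $\Sigma$ be the closure, for pointwise convergence, of the set of sequences $\sigma$ such that $0\leq\sigma\leq\sigma(g)$ for some $g$ with $\langle b,\tau(g)\rangle\leq1$. Then $\sum_k\sigma_k^\theta\leq1$ on $\Sigma$. Thus $\Sigma$ is compact, and it is convex by~\eqref{eq:convex}.

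Fix $\eps_k>0$ with $\sum_k\eps_k^\theta\leq1$. For $\nu\in\N$, let $\sigma^*$ maximize $\sum_{k\leq\nu}(\sigma_k+\eps_k)^\theta$ on $\Sigma$, and put
\[
a^\nu_k=(\sigma^*_k+\eps_k)^{\theta-1}\in[2^{\theta-1},\eps_k^{\theta-1}].
\]
Differentiating along the segment from $\sigma^*$ to any $\sigma\in\Sigma$, we find
\[
\sum_{k\leq\nu}a^\nu_k\sigma_k\leq\sum_{k\leq\nu}a^\nu_k\sigma^*_k\leq\sum_k(\sigma_k^*)^\theta\leq1 .
\]
In addition, $\sum_k(a^\nu_k)^{\theta'}=\sum_k(\sigma^*_k+\eps_k)^\theta\leq2$. Let $a'$ be the pointwise limit of a subsequence of $(a^\nu)$. By Fatou's lemma, $\langle a',\,\cdot\,\rangle\leq1$ on $\Sigma$, and $a=2^{-1/\theta'}a'$ belongs to $\Wc$. Hence $C(a,b)\leq2^{-1/\theta'}$.
\end{proof}

\begin{cor}\label{cor:neg}
Take $\alpha>0$ and $p,q\in[1,\infty]$. Then $\Mult(B^{p',q'}_{-\alpha})=\Mult(B^{p,q}_\alpha)$ and, if $p\in(1,\infty)$, $\Mult(F^{p',q'}_{-\alpha})=\Mult(F^{p,q}_\alpha)$. The preceding results therefore describe the multipliers for every non-zero smoothness.
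\end{cor}

\begin{proof}
Let $\Yc^\sharp$ be the space of the same type as $\Yc$ with indices $p',q',-\alpha$. By~\cite[Theorem 9.4]{BCP}, each of $\Yc$ and $\Yc^\sharp$ is canonically the dual of the closure of $\Sc(G)$ in the other. Hence $u\in\Mult(\Yc^\sharp)$ and $\overline u\in\Mult(\Yc)$ both mean that $\abs{\langle u,f'\overline f\rangle}\leq C\norm{f'}_{\Yc^\sharp}\norm f_\Yc$ for $f,f'\in\Sc(G)$. By Theorem~\ref{teo:red}, $\Mult(\Yc)$ is stable under conjugation.
\end{proof}

\begin{oss}\label{oss:large}
Assume that $\alpha>Q/p$, and set $\langle w\rangle=\sup_xw(B(x,1))$. The term $j=0$ gives $[w]_b^p\gtrsim\langle w\rangle/b_0$. Since $\norm{A_{r_j}(w\chi_B)}_{p'}\lesssim r_j^{-Q/p}w(B)$, we also have $[w]_b^p\lesssim\langle w\rangle$ whenever $b_j\gtrsim r_j^\eps$ for a fixed $\eps<\alpha p-Q$. For $F^{p,q}_\alpha$, and for $B^{p,q}_\alpha$ with $p\leq q$, our criteria thus reduce to uniform bounds on unit balls, in agreement with~\cite[Theorems 5.4 and 6.6]{C}. For $B^{p,q}_\alpha$ with $q<p$, they give
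\[
\norm u_\Mult^p\asymp\norm u_\infty^p+\inf_{a\in\Wc}\ \sup_{x\in G}\ \sum_ka_k2^{k\alpha p}\int_{B(x,1)}(D_ku)^p\,\dd\beta .
\]
\end{oss}

\section{Capacities}\label{sec:8}

One may hope to dispense with the sequences in Theorem~\ref{teo:B} by testing on arbitrary open sets, as in~\cite{MS}. In this section we show that this is not possible.

\begin{deff}
Take $p<\infty$. For an open set $E$, let $\capa(E)$ be the infimum of $\norm f_\Yc^p$ over the $f\in\Yc$ with $\abs f\geq1$ almost everywhere on $E$. For $u\in L^\infty(\beta)$, let $\Cc(u)$ be the best constant $C$ in
\[
\norm{(v_k\chi_E)_k}_\Xc\leq C\capa(E)^{1/p},
\]
as $E$ runs over the open sets of finite capacity.
\end{deff}

Notice that $\beta(E)\lesssim\capa(E)$, and that $\Cc(u)\lesssim\Nc(u)$ by Lemma~\ref{lem:pot}~(i).

\begin{teo}\label{teo:cap}
Take $p<\infty$ and $\alpha\in(0,h\dd_0)$. Then the following hold:
\begin{enumerate}
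\item[\textnormal{(i)}] if $\Yc=F^{p,q}_\alpha$ or $\Yc=B^{p,p}_\alpha$, then $\norm u_\Mult\asymp\norm u_\infty+\Cc(u)$ for every $u\in L^\infty(\beta)$;
\item[\textnormal{(ii)}] if $\Yc=B^{p,q}_\alpha$, $\alpha<Q/p$, and $q\neq p$, then there is $u\in L^\infty(\beta)$ with $\Cc(u)<\infty$ which is not a multiplier;
\item[\textnormal{(iii)}] if $\Yc=B^{p,q}_\alpha$ and $\alpha<Q/p$, then for every finite square matrix $\mu$ with non-negative entries there is $u\in C^\infty_c(G)$ such that $\norm u_\Mult^p\asymp\norm\mu_{\ell^{q/p}\to\ell^{q/p}}$, with constants independent of $\mu$ and of its size.
\end{enumerate}
\end{teo}

By (iii), any description of the multiplier norm must also estimate the norm of an arbitrary positive matrix on $\ell^{q/p}$. The sequences in Theorem~\ref{teo:B} play the r\^ole of the auxiliary vectors in Schur's test. The examples rest on the following lemma, in which $V$ and $\omega_N$ are as in~\eqref{eq:osc}.

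\begin{lem}\label{lem:real}
There is $C>1$ with the following property. For all $\nu\geq1$, $\varphi_1,\dots,\varphi_\nu\in C^\infty_c(V)$, and $\eta>0$, there is $u\in C^\infty_c(G)$ such that $\norm u_\infty\leq\eta$ and
\[
\frac1C\big\lVert(\norm{\varphi_if}_p)_i\big\rVert_{\ell^q}-\eta\norm f_p\leq\big\lVert(\norm{v_kf}_p)_k\big\rVert_{\ell^q}\leq C\big\lVert(\norm{\varphi_if}_p)_i\big\rVert_{\ell^q}+\eta\norm f_p
\]
for every $f\in L^p(\beta)$.
\end{lem}

\begin{proof}
Set $\eps=\min(\alpha,h\dd_0-\alpha)$ and take $N\geq k_0$. The trivial bound for $k\leq N$ and~\eqref{eq:D2} for $k>N$ give
\[
(r_N/r_k)^\alpha D_k\omega_N\lesssim2^{-\eps\abs{k-N}}.
\]
For $\varphi\in C^\infty_c(V)$, apply the same two bounds to $(\varphi-\varphi(x))\omega_N$ at the point $x$, and use~\eqref{eq:mv}. We get
\[
(r_N/r_k)^\alpha\big\lvert D_k(\varphi\omega_N)-\abs\varphi D_k\omega_N\big\rvert\leq C_\varphi2^{-\eps\abs{k-N}}r_{\min(k,N)},
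\]
and the sum over $k$ of the right-hand side tends to $0$ as $N\to\infty$. Finally,
\[
\int_\Omega\abs{\Delta^{(h)}_{\exp\delta_{r_N}Z}\,\omega_N(x)}\,\dd Z\longrightarrow\int_\Omega\abs{\ee^{\mathrm iZ^\circ\vartheta(x)}-1}^h\,\dd Z
\]
uniformly in $x$. Since $X_1\vartheta=1$ on $V$, \eqref{eq:Dexp} shows that $D_N\omega_N\gtrsim1$ on $V$ for large $N$.

Now set $u=\sum_{i=1}^\nu r_{iN}^\alpha\varphi_i\omega_{iN}$. As $N\to\infty$, we have $\norm u_\infty\to0$ and, uniformly on $G$,
\[
v_k\leq C'\sum_i2^{-\eps\abs{k-iN}}\abs{\varphi_i}+\eta_{k,N},\qquad v_{iN}\geq\frac1{C'}\abs{\varphi_i}-o(1).
\]
Here $\sum_k\eta_{k,N}\to0$, and $C'$ does not depend on $\nu$ or on the $\varphi_i$. The assertion follows for large $N$ from Young's inequality on $\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:cap}]
\textsc{Step I} We prove (i). Assume that $\Cc(u)\leq1$ and set $w=\norm{(v_k)_k}_{\ell^q}^p$, so that $w(E)\leq\capa(E)$. By Theorem~\ref{teo:red} and Lemmas~\ref{lem:KS} and~\ref{lem:MW}, it suffices to show that $[w]_{\mathbf 1}\lesssim1$. The set $\{Ig>t\}$ is open, so that Lemma~\ref{lem:pot}~(ii) gives
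\[
w(\{Ig>t\})\lesssim t^{-p}\norm g_\Xc^p\qquad(t>0).
\]
In particular, $w$ is locally integrable. If $p>1$, integration in $t$ yields $\int_BIg\,w\,\dd\beta\lesssim w(B)^{1/p'}\norm g_\Xc$ for every ball $B$. By Lemma~\ref{lem:MW}, $\Lambda_p(w\chi_B)\lesssim w(B)^{1/p'}$, which by duality means that $[w]_{\mathbf 1}\lesssim1$. If $p=q=1$, let the only non-zero term of $g$ be $g_j=r_j^{-\alpha}\chi_{B(x,2r_j)}$. We get $w(B(x,r_j))\lesssim r_j^{Q-\alpha}$, that is, $[w]_{\mathbf 1}\lesssim1$.

\textsc{Step II} From now on, $\Yc=B^{p,q}_\alpha$ and $\kappa=\min(\alpha,Q/p-\alpha)>0$. Suppose that $E\subseteq B(x,\rho)$, $\rho\leq1$, and $\beta(E)=s^Q>0$. By H\"older's inequality and the boundedness of $A_{r_k}$ on $L^p(\beta)$,
\[
\norm{\chi_EA_{r_k}g_k}_p\lesssim\min(1,s/r_k)^{Q/p}\norm{\chi_{B(x,\rho+r_k)}g_k}_p .
\]
Consequently,
\begin{equation}\label{eq:hardy}
s^{-\alpha}\norm{\chi_EIg}_p\lesssim\sum_k\min(r_k/s,s/r_k)^\kappa\norm{\chi_{B(x,\rho+r_k)}g_k}_p .
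\end{equation}
Fix distinct points $x_1,\dots,x_\nu\in V$. We shall use balls $B_j=B(x_j,\rho_j)$ with dyadic radii, so small that the $2B_j$ are disjoint and relatively compact in $V$, and smooth functions $\zeta_j$ with $\chi_{B_j}\leq\zeta_j\leq\chi_{2B_j}$.

To prove (iii), let $\mu=(\mu_{ij})\neq0$ have size $\nu$, and take the $\rho_j$ pairwise distinct. Apply Lemma~\ref{lem:real} to $\varphi_i=\sum_j\mu_{ij}^{1/p}\rho_j^{-\alpha}\zeta_j$. With $\xi_j(f)=\rho_j^{-\alpha}\norm{\zeta_jf}_p$, we have
\[
\norm{\varphi_if}_p^p=\sum_j\mu_{ij}\,\xi_j(f)^p .
\]
By~\eqref{eq:hardy} with $E=2B_j$ and Young's inequality, $\norm{\xi(Ig)}_{\ell^q}\lesssim\norm g_\Xc$. Conversely, given $t_1,\dots,t_\nu\geq0$, set
\begin{equation}\label{eq:test}
g_k=\sum_{j\colon\rho_j=r_k}t_j\rho_j^{-Q/p}\chi_{2B_j}.
\end{equation}
Then $\xi_j(Ig)\gtrsim t_j$ and $\norm g_\Xc\lesssim\norm t_{\ell^q}$. For small $\eta$, Theorem~\ref{teo:red} now gives (iii).

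\textsc{Step III} The spaces defined by the norms $\norm u_\infty+\Nc(u)$ and $\norm u_\infty+\Cc(u)$ are complete, by Fatou's lemma. By the open mapping theorem, (ii) will follow if these norms are not equivalent on $C^\infty_c(G)$.

Assume that $q>p$. In \textsc{Step II}, let the first row of $\mu$ consist of ones and the others of zeros. Then $\norm u_\Mult^p\asymp\nu^{1-p/q}$. Let $E$ be an open set of finite capacity. By Lemma~\ref{lem:pot}~(i), there is $g$ with
\begin{equation}\label{eq:gE}
Ig\geq1\text{ almost everywhere on }E,\qquad\norm g_\Xc^p\lesssim\capa(E).
\end{equation}
If $\beta(E\cap V)=s^Q$, then~\eqref{eq:hardy} gives $s^{Q-\alpha p}\lesssim\capa(E)$. Since the $\rho_j$ are distinct and dyadic,
\[
\norm{\varphi_1\chi_E}_p^p\lesssim\sum_j\rho_j^{-\alpha p}\min(s,\rho_j)^Q\lesssim s^{Q-\alpha p}\lesssim\capa(E).
\]
Thus $\norm u_\infty+\Cc(u)\lesssim1$, whereas $\norm u_\Mult\to\infty$ as $\nu\to\infty$.

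\textsc{Step IV} Assume that $q<p$. Let all the $\rho_j$ equal a number $\rho$ so small that $\nu\rho^{\kappa p/2}\leq1$ and the balls $B(x_j,3\sqrt\rho)$ are disjoint. Apply Lemma~\ref{lem:real} to $\varphi_j=j^{1/p-1/q}\rho^{-\alpha}\zeta_j$, with $\eta$ small. The sequence~\eqref{eq:test} now has norm $\lesssim\norm t_{\ell^p}$. Choosing $t_j=j^{-1/p}$, we get
\[
\Nc(u)\gtrsim(\log\nu)^{1/q-1/p}.
\]

Take $E$ and $g$ as in~\eqref{eq:gE}, and write $\beta(E\cap2B_j)=s_j^Q$, so that $s_j\lesssim\rho$. Splitting the sum in~\eqref{eq:hardy} at $r_k=\sqrt\rho$, we find
\[
s_j^{Q-\alpha p}\lesssim\sum_k\norm{\chi_{B(x_j,3\sqrt\rho)}g_k}_p^p+\rho^{\kappa p/2}\norm g_\Xc^p .
\]
Since $q<p$, summation over $j$ gives $\sum_js_j^{Q-\alpha p}\lesssim\capa(E)$. Let $S_l$ be the set of $j$ with $2^{-l-1}\rho<s_j\leq2^{-l}\rho$; it is empty unless $l$ exceeds a fixed integer. Then $\card(S_l)\lesssim(2^{-l}\rho)^{\alpha p-Q}\capa(E)$, while $\sum_{j\in S_l}j^{q/p-1}\lesssim\card(S_l)^{q/p}$. Therefore
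\[
\sum_j\norm{\varphi_j\chi_E}_p^q\lesssim\sum_l\big(\card(S_l)\rho^{-\alpha p}(2^{-l}\rho)^Q\big)^{q/p}\lesssim\capa(E)^{q/p}\sum_{l\colon S_l\neq\emptyset}2^{-l\alpha q}\lesssim\capa(E)^{q/p}.
\]
Again $\norm u_\infty+\Cc(u)\lesssim1$, whereas $\Nc(u)\to\infty$ as $\nu\to\infty$.
\end{proof}

\end{document}
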